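\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title[Socles of Induced Representations]{A Cube Root Bound for the Socle of Parabolically Induced Representations of $p$-adic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C08}

\begin{document}

\begin{abstract}
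The length of a parabolically induced representation of a reductive $p$-adic group, the length of its socle and the dimension of its endomorphism algebra are classically bounded by the order of a Weyl group $W$. We replace these bounds by $|W|^{1/2}$, $|W|^{1/3}$ and $|W|^{2/3}$, up to a factor exponential in the corank, for every group and every irreducible inducing representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field and let $\tau$ be an irreducible smooth complex representation of a Levi subgroup. The parabolic induction $X$ of $\tau$ has finite length, but its structure is known only for special families of $\tau$. For general $\tau$, two basic quantitative questions remain:
\begin{itemize}
\item How many composition factors can $X$ have, and how many of them can lie in its socle?
\item How many independent intertwining operators can there be between two such representations?
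\end{itemize}

Let $(M,\sigma)$ be the cuspidal support of $\tau$, let $k$ be the corank of $M$ in $G$ and put $W(M)=N_G(M)/M$. The work of Bruhat \cite{Bru}, Casselman \cite{Cas} and Bernstein--Zelevinsky \cite{BZ} bounds all of these numbers by $|W(M)|$, which can be as large as $k!$ or larger. We show that none of these bounds has the right order of magnitude. The following is a simplified form of Theorem~\ref{Thm:Main}.

\begin{Cor}\label{Cor:Intro}
There is an absolute constant $C$ with the following property. If $X$ and $X'$ are parabolically induced from irreducible representations with cuspidal support $(M,\sigma)$, then
\begin{align*}
\len(X)&\le C^k\,|W(M)|^{1/2},\\
\len(\soc X)&\le C^k\,|W(M)|^{1/3},\\
\dim\Hom_G(X,X')&\le C^k\,|W(M)|^{2/3}.
\end{align*}
If $G=\GL_n(D)$ for a division algebra $D$, and $M$ has $t$ blocks, then
\[
\sum_{\pi\ \mathrm{irreducible}}\bigl(\dim\Hom_G(\pi,X)\bigr)^3\le t!\qquad\text{and}\qquad \dim\Hom_G(X,X')\le (t!)^{2/3}.
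\]
\end{Cor}

In particular, the multiplicity in the subrepresentation theorem for $\GL_n$ is at most $(n!)^{1/3}$. A factor $C^k$ cannot be avoided for general $G$. We do not determine the optimal exponents: the lower bounds given here (Appendix~\ref{App:Examples}) are only exponential in $k$.

Sharper information is available under additional hypotheses. We mention:
\begin{itemize}
\item \cite{Rod} for regular inducing characters, and \cite{Sil78} for unitary cuspidal data.
\item \cite{Ree} for intertwining operators between unramified principal series.
\item \cite{KKKO,LM} for products $\pi_1\times\pi_2$ of representations of general linear groups with $\pi_1\times\pi_1$ irreducible. Their socle is irreducible. The hypothesis on $\pi_1$ can fail, by \cite{Lec}.
\item \cite{Ato} for certain representations of classical groups induced from Speh representations.
\item \cite{HS} for degenerate principal series of type $E_6$.
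\end{itemize}
For unramified principal series of a split group, a square root bound for the length is folklore. One restricts the Iwahori-fixed vectors to the finite Hecke algebra, which bounds the length by the sum of the degrees of the irreducible characters of $W$. We know of no earlier bound for the socle or for intertwining spaces that saves a power of $|W(M)|$ for all inducing data.

Our proof plays two estimates against each other. Counting exponents in Jacquet modules gives good bounds when the stabilizer $W_\sigma$ is small. The main new ingredient is a bound that is good when $W_\sigma$ is large: the length is at most $C^k|W(M)|/|W_\sigma|$.

The contents of the remaining sections are as follows:
\begin{itemize}
\item Section~\ref{Sec:Prelim} fixes notation and states the results that we quote.
\item Section~\ref{Sec:Method} proves the two estimates.
\item Section~\ref{Sec:Main} combines them into Theorem~\ref{Thm:Main}.
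\item Appendix~\ref{App:R} shows that $R$-groups have at most exponential order.
\item Appendix~\ref{App:Examples} gives two examples.
\end{itemize}

\section{Preliminaries and Notations}\label{Sec:Prelim}

Let $F$ be a non-Archimedean local field of characteristic $0$. We identify algebraic $F$-groups with their groups of $F$-points. For a Levi subgroup $M$ of $G$, let $A_M$ be the maximal split torus in its center and put $k=\dim A_M-\dim A_G$. For a parabolic subgroup $P$, we write $i_P^G$ and $r_P^G$ for the normalized induction and Jacquet functors. The multiplicity of an irreducible $\pi$ as a composition factor of $X$ is $[X:\pi]$.

Fix an irreducible cuspidal representation $\sigma$ of $M$ and let $W_\sigma$ be its stabilizer in $W(M)$. We use the following facts from \cite[\S2]{BZ} and \cite[\S\S6.3, 7.2]{Cas}.

\begin{Lem}\label{Lem:Basic}
Let $P$ and $P'$ be parabolic subgroups with Levi subgroup $M$.
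\begin{enumerate}
\item The composition factors of $r_{P'}^Gi_P^G\sigma$ are the $u\sigma$, for $u\in W(M)$.
\item The composition factors of $i_P^G\sigma$, with their multiplicities, depend only on the conjugacy class of $(M,\sigma)$.
\item Every composition factor $\pi$ of $i_P^G\sigma$ satisfies $r_P^G\pi\ne0$.
\end{enumerate}
\end{Lem}

Three numbers are therefore attached to the class of $(M,\sigma)$:
\[
w=|W_\sigma|,\qquad \ell=\len(i_P^G\sigma),\qquad \nu=\#\{\pi : [i_P^G\sigma:\pi]>0\}.
\]
They do not change when $\sigma$ is replaced by its contragredient.

We turn to graded Hecke algebras \cite{Lus}. Let $V$ be a real vector space and let $\Sigma\subset V^*$ be a reduced root system with basis $\Delta$ and Weyl group $W$. Let $\kappa$ be a $W$-invariant positive function on $\Sigma$ and let $\cO$ be the algebra of complex polynomial functions on $V$. The graded Hecke algebra is $\HH=\C[W]\otimes\cO$, with the cross relations
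\begin{equation}\label{Eq:Cross}
f\,s_\alpha-s_\alpha\,s_\alpha(f)=\kappa_\alpha\,\frac{f-s_\alpha(f)}{\alpha}\qquad(\alpha\in\Delta,\ f\in\cO).
\end{equation}
Its center is $\cO^W$. For $J\subset\Delta$ we have the subalgebra $\HH_J=\C[W_J]\otimes\cO$.

Let $\Gamma$ be a finite group acting linearly on $V$ and preserving $\Delta$ and $\kappa$, and let $\natural$ be a $2$-cocycle of $\Gamma$. We put $W'=W\rtimes\Gamma$ and $\HH'=\HH\rtimes\C[\Gamma,\natural]$. For $\lambda\in V$, the principal series modules are
\[
I(\lambda)=\HH\otimes_\cO\C_\lambda,\qquad I_J(\lambda)=\HH_J\otimes_\cO\C_\lambda,\qquad I'(\lambda)=\HH'\otimes_\cO\C_\lambda .
\]
The \emph{formal character} of a finite-dimensional module is the multiset of its $\cO$-weights.

\begin{Thm}[{\cite{BC}; see also \cite[\S3]{Mac}}]\label{Thm:BC}
When the parameters $\kappa_\alpha$ are non-zero, the formal characters of the simple $\HH$-modules are linearly independent.
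\end{Thm}

Write $\sigma=\sigma_0\otimes\chi_\lambda$, where $\sigma_0$ is unitary and $\chi_\lambda$ is the positive unramified character attached to $\lambda\in V=\mathfrak a_M^*$. Let $W'$ be the stabilizer of $\sigma_0$ in $W(M)$. The decomposition of $\sigma$ is unique, so $W_\sigma=W'_\lambda$.

Consider the reduced roots $\alpha$ of $A_M$ for which Harish-Chandra's function $\mu_\alpha$ vanishes at $\sigma_0$. Suitable multiples of their coroots form a root system $\Sigma\subset V^*$ of rank at most $k$. Its Weyl group $W$ is normal in $W'$, and $W'=W\rtimes\Gamma$, where the \emph{$R$-group} $\Gamma$ is the stabilizer of a basis $\Delta$.

\begin{Thm}[{Solleveld \cite[Corollary 8.1]{Sol}}]\label{Thm:Sol}
For suitable positive parameters $\kappa$ and a suitable cocycle $\natural$, the following categories are equivalent, compatibly with parabolic induction:
\begin{itemize}
\item finite length representations of $G$ whose composition factors have cuspidal support $(M,\sigma_0\otimes\chi)$, with $\chi$ positive and unramified;
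\item finite-dimensional $\HH'$-modules with all weights in $V$.
\end{itemize}
In particular, $I'(\lambda)$ has length $\ell$ and has $\nu$ distinct composition factors.
\end{Thm}

The statement in \cite{Sol} is for right modules. We have passed to the opposite algebra, which is of the same kind.

Finally, we recall the classification in type $A$. Let $\HH_m$ be the algebra with $V=\mathbb R^m$, $W=S_m$ and $\kappa=1$. A \emph{segment} is a set $\{b,b+1,\dots,b'\}\subset\mathbb R$, and a \emph{multisegment} $\fm$ is a multiset of segments. Its \emph{support} is the multiset union of its segments, and $p(\fm)$ is the partition formed by their sizes. Two segments are \emph{linked} if their union is a segment different from both. An \emph{elementary operation} replaces two linked segments by their union and their intersection.

Each segment defines a one-dimensional module on which the symmetric group acts trivially. Inducing the tensor product of these gives an $\HH_m$-module $S(\fm)$. Its restriction to $S_m$ is the permutation module $M^{p(\fm)}$.

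\begin{Thm}[{\cite[Theorems 6.1 and 7.1]{Zel}, transferred by \cite{Bor,Lus}}]\label{Thm:Zel}
The simple $\HH_m$-modules with weights in $S_m\lambda$ are the modules $L(\fm)$ indexed by the multisegments whose support is the multiset of coordinates of $\lambda$. The module $L(\fm)$ occurs once in $S(\fm)$. Every other composition factor of $S(\fm)$ is $L(\fm')$, with $\fm'$ obtained from $\fm$ by a non-empty sequence of elementary operations.
\end{Thm}

\section{Method Outline}\label{Sec:Method}

The argument has three parts:
\begin{enumerate}
\item Bound socles and intertwining spaces in terms of $w$, $\ell$ and $\nu$.
\item Bound $\ell w$ and $\nu$ for root systems of type $A$.
\item Extend the second step to all root systems by restricting to a subalgebra of type $A$.
\end{enumerate}
The resulting inequalities are collected in two boxes.

\subsection{Part I -- Counting Exponents}

Let $Q$ be a parabolic subgroup of $G$ and let $\tau$ be an irreducible representation of its Levi subgroup, with cuspidal support conjugate in $G$ to $(M,\sigma)$. Put $X=i_Q^G\tau$ and, for irreducible $\pi$, put
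\[
h(\pi)=\dim\Hom_G(\pi,X).
\]
Thus $\len(\soc X)=\sum_\pi h(\pi)$. Let $X'$ be a second representation of the same kind as $X$.

By Frobenius reciprocity, the socle is controlled by the multiplicity of the inducing exponent. This is used, for instance, in \cite[\S3.4]{HS}. We need a version that also records composition multiplicities.

\begin{Prop}\label{Prop:Exponents}
The following inequalities hold.
\begin{framed}
\begin{gather}
\len(X)\le\ell\le\nu w,\label{Eq:Len}\\
\sum_\pi h(\pi)\le\ell,\qquad \sum_\pi h(\pi)^2\le w,\label{Eq:Soc}\\
\dim\Hom_G(X,X')\le\min(w,\ell^2).\label{Eq:Hom}
\end{gather}
\end{framed}
\end{Prop}

\begin{proof}
By the subrepresentation theorem and induction in stages, $X$ embeds in a representation induced from a conjugate of $(M,\sigma)$. Taking contragredients shows that $X$ is also a quotient of such a representation. So it is enough to treat $X=i_P^G\sigma$ and $X'=i_{P'}^G\sigma'$, where $P$ and $P'$ have Levi subgroup $M$ and $\sigma'\in W(M)\sigma$.

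The Jacquet functor is exact. Hence Lemma~\ref{Lem:Basic}(1) gives, for every $u\in W(M)$,
\begin{equation}\label{Eq:Count}
\sum_\pi\,[X:\pi]\cdot[r_P^G\pi:u\sigma]=w .
\end{equation}
By Lemma~\ref{Lem:Basic}(3), every composition factor $\pi$ contributes to this sum for some $u$. So $[X:\pi]\le w$, which proves \eqref{Eq:Len}.

Clearly $h(\pi)\le[X:\pi]$. We also have
\[
h(\pi)=\dim\Hom_M(r_P^G\pi,\sigma)\le[r_P^G\pi:\sigma].
\]
Together with \eqref{Eq:Count} for $u=1$, these two inequalities give \eqref{Eq:Soc}.

Finally, $\dim\Hom_G(X,X')\le[r_{P'}^GX:\sigma']=w$ by Frobenius reciprocity. By Schur's lemma and left exactness of $\Hom$, we also have $\dim\Hom_G(X,X')\le\len(X)\len(X')=\ell^2$.
\end{proof}

\subsection{Part II -- Root Systems of Type $A$}

We say that a root system is \emph{of type $A$} if all of its irreducible components are.

\begin{Prop}\label{Prop:TypeA}
Let $\Sigma$ be of type $A$ and let $\lambda\in V$.
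\begin{enumerate}
\item Every simple $\HH$-module with weights in $W\lambda$ contains the sign character of $W_\lambda$.
\item We have $\len I(\lambda)\le|W|/|W_\lambda|$.
\item There are at most $2^{|\Delta|}$ simple $\HH$-modules with weights in $W\lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
The algebra $\HH$ is a tensor product of a polynomial algebra and one factor for each component of $\Sigma$. All three assertions are compatible with tensor products and are unaffected by polynomial factors. After rescaling $\kappa$, we may therefore assume that $\HH=\HH_m$.

Write $S^p$ for the irreducible representation of $S_m$ attached to a partition $p$. By Young's rule, $S^p$ occurs in $M^{p'}$ if and only if $p\trianglerighteq p'$, and it occurs once in $M^p$.

(1) Let $L(\fm)$ be a simple module and put $p=p(\fm)$. We first recall why $L(\fm)$ contains $S^p$ (cf.\ \cite{Rog}). An elementary operation strictly increases $p(\fm)$ in the dominance order. Inverting the unitriangular relations of Theorem~\ref{Thm:Zel}, we obtain in the Grothendieck group
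\[
[L(\fm)]=[S(\fm)]+\sum_{p(\fm')\,\triangleright\, p}z_{\fm'}\,[S(\fm')],\qquad z_{\fm'}\in\mathbb Z .
\]
On the right, $S^p$ occurs once in the first term and in none of the others. So it occurs in $L(\fm)$.

Let $a=(a_1\ge a_2\ge\cdots)$ be the multiplicities of the distinct coordinates of $\lambda$. Then $W_\lambda$ is conjugate to the Young subgroup $S_a$. Fix $j$ and consider the $j$ most frequent coordinates. A segment of size $p_i$ contains at most $\min(p_i,j)$ of them, each at most once. Hence
\[
a_1+\dots+a_j\le\sum_i\min(p_i,j)=p^t_1+\dots+p^t_j ,
\]
where $p^t$ is the transposed partition. Thus $p^t\trianglerighteq a$, and $S^{p^t}\cong S^p\otimes\sgn$ has a non-zero $S_a$-fixed vector. This proves (1).

(2) The functor $\Hom_{W_\lambda}(\sgn,-)$ is exact. By (1), it is non-zero on every composition factor of $I(\lambda)$. Since $I(\lambda)$ restricts to the regular representation of $W$, we get
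\[
\len I(\lambda)\le\dim\Hom_{W_\lambda}(\sgn,\C[W])=|W|/|W_\lambda| .
\]

(3) List the segments of $\fm$ so that their smallest elements are non-decreasing. Their sizes form a composition of $m$. This composition and the support determine $\fm$, because each segment begins at the smallest element of the support that the earlier segments have not used. There are $2^{m-1}$ compositions of $m$.
\end{proof}

\subsection{Part III -- Arbitrary Root Systems}

Now let $\Sigma$ and $\Gamma$ be arbitrary. Among the subsets of $\Delta$ of type $A$, choose $J$ with $|W_J|$ maximal, and put
\begin{equation}\label{Eq:N}
N=[W':W_J]=|\Gamma|\cdot[W:W_J].
\end{equation}

\begin{Prop}\label{Prop:General}
For every $\lambda\in V$ the following hold.
\begin{framed}
\begin{gather}
\len I'(\lambda)\cdot|W'_\lambda|\le N\,|W'|,\label{Eq:Key}\\
I'(\lambda)\text{ has at most }2^{|J|}N\text{ distinct composition factors.}\label{Eq:Distinct}
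\end{gather}
\end{framed}
\end{Prop}

\begin{proof}
The elements $x=u\gamma$, with $u$ of minimal length in $W_Ju$ and $\gamma\in\Gamma$, represent the $N$ cosets in $W_J\backslash W'$. We have
\[
I'(\lambda)=\bigoplus_x\C[W_J]\,x\otimes1 .
\]
By \eqref{Eq:Cross}, for $f\in\cO$, the vector $f\cdot(x\otimes1)-f(x\lambda)\,x\otimes1$ is a combination of vectors $u'\gamma\otimes1$ with $u'$ shorter than $u$. Filtering by the length of $u$ therefore gives a filtration by $\HH_J$-submodules, with associated graded module $\bigoplus_xI_J(x\lambda)$.

The stabilizer of $x\lambda$ in $W_J$ is $W_J\cap W'_{x\lambda}$. It has index at most $N$ in $W'_{x\lambda}$, so its order is at least $|W'_\lambda|/N$. Proposition~\ref{Prop:TypeA}(2) now gives
\[
\len I'(\lambda)\le\sum_x\len I_J(x\lambda)\le N\cdot\frac{N\,|W_J|}{|W'_\lambda|}=\frac{N\,|W'|}{|W'_\lambda|}.
\]
This is \eqref{Eq:Key}.

The orbit $W\lambda$ is a union of at most $[W:W_J]$ orbits of $W_J$. By Proposition~\ref{Prop:TypeA}(3), at most $2^{|J|}[W:W_J]$ simple $\HH_J$-modules have their weights in $W\lambda$. The formal character of any $\HH$-module with weights in $W\lambda$ is a combination of the formal characters of these modules. By Theorem~\ref{Thm:BC}, there are thus at most $2^{|J|}[W:W_J]$ simple $\HH$-modules $Y$ with weights in $W\lambda$.

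Let $Z$ be a composition factor of $I'(\lambda)$. A simple $\HH$-submodule of $Z$ has its weights in $W\gamma\lambda$ for some $\gamma\in\Gamma$. Its translate by $\gamma^{-1}$ is one of the modules $Y$. Hence $Z$ is a quotient of $\HH'\otimes_\HH Y$. This module has length $|\Gamma|$ over $\HH$, and so has length at most $|\Gamma|$ over $\HH'$. This proves \eqref{Eq:Distinct}.
\end{proof}

\section{Bounds for Induced Representations}\label{Sec:Main}

\subsection{The Index $N$}

From now on $W'$, $\Sigma$ and $\Gamma$ are attached to $(M,\sigma)$ as in Section~\ref{Sec:Prelim}, and $N$ is given by \eqref{Eq:N}. Let $c_0$ be the order of the Weyl group of type $E_8$.

\begin{Lem}\label{Lem:N}
We have $N\le(8c_0)^k$. If $G=\GL_n(D)$, then $N=1$.
\end{Lem}

\begin{proof}
The table gives a subset of type $A$, and the index of its Weyl group, for each irreducible root system.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
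\hline
component & $A_r$ & $B_r,C_r$ & $D_r$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
subset & $A_r$ & $A_{r-1}$ & $A_{r-1}$ & $A_1$ & $A_2+A_1$ & $A_5$ & $A_6$ & $A_7$\\ \hline
index & $1$ & $2^r$ & $2^{r-1}$ & $6$ & $96$ & $72$ & $576$ & $17280$\\ \hline
\end{tabular}
\end{center}
In rank $r$ the index is at most $4^r$, so $[W:W_J]\le4^k$. By Proposition~\ref{Prop:R}, we have $|\Gamma|\le(2c_0)^k$.

If $G=\GL_n(D)$, then $W'$ is generated by the transpositions of blocks on which $\sigma_0$ has isomorphic factors. By Lemma~\ref{Lem:GL}, these lie in $W$. So $\Gamma$ is trivial, $\Sigma$ is of type $A$ and $N=1$.
\end{proof}

\subsection{The Main Theorem}

\begin{Thm}\label{Thm:Main}
Let $X$ and $X'$ be parabolically induced from irreducible representations with cuspidal support $(M,\sigma)$, and put $\Lambda=N\,|W'|$. Then:
\begin{enumerate}
\item $\len(X)\le\Lambda/|W_\sigma|$.
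\item $\len(X)^2\le2^kN\Lambda$.
\item $\sum_\pi\bigl(\dim\Hom_G(\pi,X)\bigr)^3\le\Lambda$, where $\pi$ runs over the irreducible representations of $G$.
\item $\len(\soc X)^3\le2^kN\Lambda$.
\item $\dim\Hom_G(X,X')\le\Lambda^{2/3}$.
\end{enumerate}
Statement (3) also holds with $\Hom_G(X,\pi)$ in place of $\Hom_G(\pi,X)$, and (4) also holds for the maximal semi-simple quotient.
\end{Thm}

\begin{Remark}
Corollary~\ref{Cor:Intro} follows from Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:N}, with $C=16c_0$, since $|W'|\le|W(M)|$. For $\GL_n(D)$ we have $\Lambda=|W'|\le t!$. We have made no attempt to optimize $C$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Since $W_\sigma=W'_\lambda$ and $|J|\le k$, Theorem~\ref{Thm:Sol} and Proposition~\ref{Prop:General} give
\begin{equation}\label{Eq:Two}
\ell w\le\Lambda,\qquad\nu\le2^kN .
\end{equation}
We combine this with Proposition~\ref{Prop:Exponents}.

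\medskip\noindent\textbf{Length.}
Statement (1) is the first inequality in \eqref{Eq:Two}. By \eqref{Eq:Len}, we have $\ell^2\le\nu\,\ell w\le2^kN\Lambda$, which is (2).

\medskip\noindent\textbf{Subrepresentations.}
By \eqref{Eq:Soc},
\[
\sum_\pi h(\pi)^3\le\Bigl(\sum_\pi h(\pi)\Bigr)\Bigl(\sum_\pi h(\pi)^2\Bigr)\le\ell w\le\Lambda .
\]
This is (3).

Put $s=\len(\soc X)=\sum_\pi h(\pi)$. At most $\nu$ terms of this sum are non-zero, so the Cauchy--Schwarz inequality and \eqref{Eq:Soc} give $s^2\le\nu w$. As $s\le\ell$, we obtain $s^3\le\nu\,\ell w\le2^kN\Lambda$. This is (4).

The numbers $w$, $\ell$ and $\nu$ are unchanged by taking contragredients, so the same argument applies to quotients.

\medskip\noindent\textbf{Intertwining operators.}
By \eqref{Eq:Hom}, we have
\[
\bigl(\dim\Hom_G(X,X')\bigr)^3\le w^2\cdot\ell^2\le\Lambda^2 .
\]
This is (5).
\end{proof}

\appendix

\section{The Order of the $R$-Group}\label{App:R}

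We use two standard facts about general linear groups over a division algebra $D$.

\begin{Lem}\label{Lem:GL}
Let $\widetilde H$ be a product of groups $\GL_{n_j}(D_j)$, with derived group $H$. Let $\widetilde M$ be a block diagonal Levi subgroup of $\widetilde H$ and put $M_H=\widetilde M\cap H$.
\begin{enumerate}
\item Let $\rho=\bigotimes_i\rho_i$ be an irreducible cuspidal representation of $\widetilde M$. If a root $\alpha$ corresponds to two blocks with $\rho_i\cong\rho_{i'}$, then $\mu_\alpha(\rho)=0$.
\item Every irreducible cuspidal representation of $M_H$ occurs in the restriction of an irreducible cuspidal representation of $\widetilde M$. Two irreducible representations of $\widetilde M$ whose restrictions have a common constituent differ by a character of $\widetilde M/M_H$.
\end{enumerate}
\end{Lem}

For (1), the representation $\rho_i\times\rho_i$ is irreducible \cite{DKV,Tad90}. By Harish-Chandra's corank one criterion, this is equivalent to the vanishing of $\mu_\alpha$ \cite[\S5.4]{Sil79}. For (2), see \cite[\S2]{Tad92}.

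\begin{Prop}\label{Prop:R}
The $R$-group $\Gamma$ of $\sigma_0$ has an abelian subgroup of order at most $2^k$ and index at most $c_0^k$. In particular, $|\Gamma|\le(2c_0)^k$.
\end{Prop}

\begin{proof}
\textbf{Step 1: a Levi subgroup of type $A$.}
Write the simply connected cover of the derived group of $G$ as a product of $F$-simple groups $G_j$. Let $M_j\subset G_j$ be the Levi subgroup corresponding to $M$ and let $k_j$ be its corank. Then $W(M)=\prod_jW(M_j)$ and $k=\sum_jk_j$. We choose Levi subgroups $L_j\supset M_j$ as follows.
\begin{itemize}
\item If $G_j$ has $F$-rank at most $8$, put $L_j=M_j$. The group $W(M_j)$ has order at most $c_0$, and it is trivial if $k_j=0$.
\item If $G_j=\SL_n(D)$ has larger rank, put $L_j=G_j$. Here $D$ is a division algebra whose center is a finite extension of $F$.
\item Otherwise $G_j$ is the simply connected group attached to a non-degenerate hermitian or skew-hermitian space over a division algebra with involution. The group $M_j$ is the stabilizer of the summands of a decomposition $\bigoplus_{i=1}^{k_j}(U_i\oplus U_i^\vee)\oplus U_0$ with $U_i$ and $U_i^\vee$ totally isotropic for $i\ge1$. Let $L_j$ be the stabilizer of $\bigoplus_{i\ge1}U_i$ and $\bigoplus_{i\ge1}U_i^\vee$. The group $W(M_j)$ acts faithfully by signed permutations of the $U_i$ that preserve dimensions. Every dimension-preserving permutation is realized in $L_j$, and these permutations form a subgroup of index at most $2^{k_j}$.
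\end{itemize}
Let $L\supset M$ be the corresponding Levi subgroup of $G$ and put $W_L=N_L(M)/M$. We have shown that $[W(M):W_L]\le c_0^k$.

The simply connected cover of the derived group of $L$ has the form $H\times L_0$, where $H=\prod_j\SL_{n_j}(D_j)$ and $L_0$ maps into $M$. Let $M_H$ be the preimage of $M$ in $H$, and define $\widetilde H$ and $\widetilde M$ as in Lemma~\ref{Lem:GL}. Then $W_L$ is the group of size-preserving permutations of the blocks of $\widetilde M$ within each factor. If the $j$-th factor has $b_j$ blocks, then
\[
W_L\subset\prod_jS_{b_j},\qquad\sum_j(b_j-1)\le k .
\]

\textbf{Step 2: $\Gamma\cap W_L$ is abelian.}
The pullback of $\sigma_0$ to $M_H$ is cuspidal, and the center of $M_H$ acts on it by a character. It is therefore semi-simple. Let $\xi$ be an irreducible summand. Since $\sigma_0$ is irreducible, every summand is conjugate to $\xi$ under $M$. The group $M$ acts on $H$ through its adjoint group, which is the quotient of $\widetilde H$ by its center. So every summand is conjugate to $\xi$ under $\widetilde M$.

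By Lemma~\ref{Lem:GL}(2), we can choose an irreducible cuspidal representation $\rho=\bigotimes_i\rho_i$ of $\widetilde M$ containing $\xi$. Let $u\in W'\cap W_L$, represented by an element of $H$. Then $u\xi$ is again a summand of $\sigma_0$, so it occurs in both $\rho$ and $u\rho$. Hence
\[
u\rho\cong\rho\otimes\eta_u
\]
for a character $\eta_u$ of $\widetilde M/M_H=\widetilde H/H$. Such characters are fixed by $W_L$. So $u\mapsto\eta_u$ is a homomorphism from $W'\cap W_L$ to the abelian group of these characters modulo those that fix $\rho$.

An element of its kernel fixes $\rho$. It is thus a product of transpositions $s_\alpha$ of blocks with $\rho_i\cong\rho_{i'}$, and $\mu_\alpha(\rho)=0$ for these $\alpha$ by Lemma~\ref{Lem:GL}(1). The function $\mu_\alpha$ is the inverse of the scalar obtained by composing two opposite standard intertwining operators \cite{Wal}. These operators are integrals over unipotent groups, which are identified by the maps $H\to\widetilde H$ and $H\to G$. They therefore commute with restriction to $H$. It follows that $\mu_\alpha(\xi)=0$, and then that $\mu_\alpha(\sigma_0)=0$. So $s_\alpha\in W$.

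The kernel is thus contained in $W$, and it meets $\Gamma$ trivially. Hence $\Gamma\cap W_L$ is abelian.

\textbf{Step 3: its order.}
An abelian subgroup of $S_b$ acts on each of its orbits through a simply transitive quotient. Its order is therefore at most the product of the sizes of its orbits, which is at most $2^{b-1}$. Applying this to the projections of $\Gamma\cap W_L$ to the factors $S_{b_j}$ gives $|\Gamma\cap W_L|\le2^k$. By Step 1, its index in $\Gamma$ is at most $c_0^k$.
\end{proof}

\section{Examples of Long Socles}\label{App:Examples}

We first show that an exponential factor is needed in Corollary~\ref{Cor:Intro}. The principal series of $\SL_2(F)$ induced from a character of order $2$ is a sum of two inequivalent irreducible representations. Let $G=\SL_2(F)^k$ and let $X$ be the $k$-fold outer tensor power of this representation. Then
\[
\len(X)=\len(\soc X)=\dim\Hom_G(X,X)=2^k=|W(M)| .
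\]

Next we show that the socle can be exponentially long for $\GL_n(F)$. Write $(a,b,c)$ for the character $|\cdot|^a\otimes|\cdot|^b\otimes|\cdot|^c$ of the diagonal torus of $\GL_3(F)$, and let $X$ be induced from $(0,1,0)$. By \cite{Zel}, it has two composition factors $\pi_1$ and $\pi_2$, with Jacquet modules
\[
[r_B^G\pi_1]=2\,(0,0,1)+(0,1,0),\qquad[r_B^G\pi_2]=2\,(1,0,0)+(0,1,0).
\]
A finite-dimensional representation of the torus is the direct sum of its generalized eigenspaces. So $(0,1,0)$ is a quotient of each of these Jacquet modules. By Frobenius reciprocity, both $\pi_i$ embed in $X$, and $X=\pi_1\oplus\pi_2$. Here $w=\ell=2$, and the inequality $\sum_\pi h(\pi)^2\le w$ is an equality.

Now twist $j$ copies of $X$ by characters whose ratios are not integral powers of $|\cdot|$, and take their product. A product of irreducible representations supported on distinct cuspidal lines is irreducible \cite{Zel}. We therefore obtain a semi-simple principal series of $\GL_{3j}(F)$ of length $2^j$. For $n=3j$, the largest possible length of the socle of a principal series of $\GL_n(F)$ thus lies between
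\[
2^{n/3}\qquad\text{and}\qquad\bigl(2^{n-1}\,n!\bigr)^{1/3}.
\]
We do not know whether it grows faster than exponentially.

\begin{thebibliography}{99}

\bibitem{Ato} H.~Atobe, \emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}, Represent. Theory 26 (2022).

\bibitem{BC} D.~Barbasch and D.~Ciubotaru, \emph{Unitary equivalences for reductive $p$-adic groups}, Amer. J. Math. 135 (2013).

\bibitem{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

\bibitem{Bor} A.~Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976).

\bibitem{Bru} F.~Bruhat, \emph{Distributions sur un groupe localement compact et applications \`a l'\'etude des repr\'esentations des groupes $p$-adiques}, Bull. Soc. Math. France 89 (1961).

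\bibitem{Cas} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, version of 1995.

\bibitem{DKV} P.~Deligne, D.~Kazhdan and M.-F.~Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{HS} H.~Halawi and A.~Segal, \emph{The structure of degenerate principal series representations of exceptional groups of type $E_6$ over $p$-adic fields}, arXiv preprint, 2018.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem{LM} E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

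\bibitem{Lec} B.~Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).

\bibitem{Lus} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Mac} M.~J.~Mackie, \emph{Weights and characters for affine Hecke algebras}, arXiv:2607.10010.

\bibitem{Ree} M.~Reeder, \emph{Nonstandard intertwining operators and the structure of unramified principal series representations}, Forum Math. 9 (1997).

\bibitem{Rod} F.~Rodier, \emph{D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques}, Lecture Notes in Math. 880, Springer, 1981.

\bibitem{Rog} J.~D.~Rogawski, \emph{On modules over the Hecke algebra of a $p$-adic group}, Invent. Math. 79 (1985).

\bibitem{Sil78} A.~J.~Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978).

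\bibitem{Sil79} A.~J.~Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Princeton University Press, 1979.

\bibitem{Sol} M.~Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups}, J. Algebra 606 (2022).

\bibitem{Tad90} M.~Tadi\'c, \emph{Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990).

\bibitem{Tad92} M.~Tadi\'c, \emph{Notes on representations of non-Archimedean $SL(n)$}, Pacific J. Math. 152 (1992).

\bibitem{Wal} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{Zel} A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980).

\end{thebibliography}

\end{document}
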